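\documentclass[10pt,reqno]{article}
\usepackage{amsmath, amssymb}
\def \le {\leqslant}
\def \ge {\geqslant}
\newcommand{\vol}{{\rm vol}\,}
\newcommand{\covol}{{\rm covol}\,}
\newcommand{\Aut}{{\rm Aut}\,}
\newcommand{\mass}{{\rm mass}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{Large}
\centerline{On the density of a typical perfect quadratic form}
\end{Large}
\vskip+1cm

\begin{small}
{\bf Abstract:}
We prove that almost all perfect forms and almost all extremal forms in $n$ variables give packings of balls of density at least $2^{-n}(\log n)^{-1-\varepsilon}$. If the classes are counted with their masses, then all but an exponentially small part of them attain the Minkowski--Hlawka bound up to a constant factor. The main tool is a version of the Minkowski--Hlawka theorem for the overlattices of bounded index of an arbitrary lattice.
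\end{small}

\vskip+0.5cm
{\bf 1. Introduction.}
\vskip+0.3cm

We identify a positive definite quadratic form in $n\ge 2$ variables, taken up to integer equivalence and scaling, with the isometry class of a lattice $L\subset\mathbb{R}^n$ whose shortest non-zero vectors have length 1. Let $\Sigma(L)$ be the set of these vectors, $\Aut L$ the group of isometries of $L$, and $\Delta(L)$ the density of the packing of balls of radius $1/2$ centred at the points of $L$.

Lattice $L$ is {\it perfect} if the matrices ${\bf x}{\bf x}^\top$, ${\bf x}\in\Sigma(L)$, span the space of symmetric matrices. It is {\it eutactic} if the unit matrix is a combination of them with positive coefficients, and {\it extremal} if it gives a local maximum of $\Delta$. By Vorono\"{\i}'s theorems \cite{V}, there are finitely many classes of perfect lattices in each dimension, and a lattice is extremal if and only if it is perfect and eutactic.

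\vskip+0.3cm
The numbers $P_n$ and $E_n$ of perfect and extremal classes are very large. Already $P_9=2237251040$ and $E_9=7338582$ (see \cite{DW}), and in general
$$
\exp\left(\frac{n^2\log n}{2}-O(n^2)\right)\le E_n\le P_n\le \exp\left(O(n^2\log n)\right).
$$
Here the upper bound belongs to van Woerden \cite{W}, and the lower bound is a recent result of Moshchevitin \cite{M}; see also \cite{M2}.

These bounds do not tell whether the numerous local maxima are good packings. The extremal lattice ${\bf A}_n$ has density $n^{-n/2}e^{O(n)}$. This is far below the value $2^{-n}$ guaranteed by the Minkowski--Hlawka theorem, which Klartag \cite{K} raised to $cn^22^{-n}$ (a further factor $\log\log n$ is obtained in \cite{GGS}). Andreanov and Scardicchio \cite{AS} generated random perfect lattices in dimensions up to 19 and stated two competing hypotheses which their data could not separate. According to the first, the density of a typical perfect lattice decreases exponentially and even exceeds the Minkowski--Hlawka bound. According to the second, it decreases like $n^{-an}$ with some $a>0$.

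\vskip+0.3cm
In the present paper we show that a decrease of the second kind is impossible. For a finite set $\mathcal{F}$ of classes of lattices put
$$
\mass\mathcal{F}=\sum_{L\in\mathcal{F}}\frac{1}{|\Aut L|},\qquad
\mathcal{F}(u)=\{L\in\mathcal{F}:\ \Delta(L)\le u\,2^{-n}\}.
$$

{\bf Theorem 1.} {\it There is an absolute constant $C$ with the following property. Let $\mathcal{F}$ be the set of all classes of perfect forms, or of all classes of extremal forms, in $n\ge2$ variables. Then for every $u>0$
\begin{align}
|\mathcal{F}(u)|&\le Cu\log n\cdot|\mathcal{F}|,\label{a}\\
|\mathcal{F}(u)|&\le (Cnu)^{n-1}\,|\mathcal{F}|,\label{b}\\
\mass\mathcal{F}(u)&\le (Cu)^{n-1}\,\mass\mathcal{F}.\label{c}
\end{align}}

By (\ref{a}), almost all perfect forms and almost all extremal forms have density at least $2^{-n}(\log n)^{-1-\varepsilon}$. By (\ref{b}), those with Hermite invariant below $(1-\varepsilon)\frac{n}{2\pi e}$ make up a proportion at most $\exp\left(-\frac{\varepsilon n^2}{2}+O(n\log n)\right)$. By (\ref{c}), all but an exponentially small part of the mass is carried by forms of density at least $c\,2^{-n}$.

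\vskip+0.3cm
Our starting point is the idea of \cite{M}, where new extremal lattices are produced as overlattices of ${\bf A}_n$ of prime index having no new short vectors. We apply this operation to all perfect lattices simultaneously and count the results in two ways. The mean value argument of \cite{M} replaces the number of points of $\frac1pL$ in a ball by a volume. For an arbitrary $L$ and a bounded $p$ this may be wrong by a factor exponential in $n$. We prove that the conclusion of the argument is true nevertheless.

\vskip+0.3cm
{\bf Theorem 2.} {\it There are absolute constants $c_0>0$ and $p_0$ with the following property. Let $L\subset\mathbb{R}^n$ be any lattice, $\Omega$ a closed ball centred at the origin, and $p\ge p_0$ a prime such that
$$
p\cdot\vol\Omega\le c_0\cdot\covol L .
$$
Then at least three quarters of the lattices $L'\supset L$ with $[L':L]=p$ satisfy $L'\cap\Omega=L\cap\Omega$.}

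\vskip+0.3cm
Repeated application of Theorem 2 with one fixed prime gives

\vskip+0.3cm
{\bf Corollary.} {\it Every lattice is contained in a lattice with the same minimal vectors and of density at least $c\,2^{-n}$, where $c>0$ is an absolute constant.}

\vskip+0.3cm
The classical argument of Rogers \cite{R}, with overlattices of index 3, gives density $3^{-n}$ here.

We do not prove that typical perfect forms exceed the Minkowski--Hlawka bound, and we do not determine the asymptotics of $\log P_n$. The factor $\log n$ in (\ref{a}) comes only from lattices with very large groups of isometries.

Sections 2--4 contain the proof of Theorem 2. In Sections 5 and 6 we deduce Theorem 1.

\vskip+0.5cm
{\bf 2. Gaussian sums.}
\vskip+0.3cm

In Sections 2--4 lattice $L$ is arbitrary and is not normalised. Let $L^*$ be its dual. We equip the torus $\mathbb{T}=\mathbb{R}^n/L$ with the Haar probability measure $\mu$. For $s>0$ put
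$$
g_s({\bf x})=(2\pi s)^{-n/2}e^{-|{\bf x}|^2/(2s)},
$$
$$
f_s({\bf x})=\covol L\cdot\sum_{{\bf v}\in L}g_s({\bf x}+{\bf v})
=\sum_{{\bf y}\in L^*}e^{-2\pi^2s|{\bf y}|^2}e^{2\pi i({\bf x},{\bf y})},
\qquad \Theta(s)=\Theta_L(s)=f_s({\bf 0}).
$$
The second expression for $f_s$ is Poisson's formula. The use of such sums in the geometry of numbers follows Banaszczyk \cite{B}. Function $f_s$ is the density with respect to $\mu$ of a Gaussian vector with density $g_s$ reduced modulo $L$. Function $\Theta$ is continuous and decreases to 1 as $s\to\infty$. We list three simple properties.

\vskip+0.3cm
\noindent
({\bf i}) One has $f_s({\bf x})\le f_s({\bf 0})$. So the sum of a centred Gaussian over a translate of a lattice does not exceed its sum over the lattice.

\vskip+0.3cm
\noindent
({\bf ii}) Since the dual of $\frac1pL$ is $pL^*$, we have $\Theta_{\frac1pL}(s)=\Theta(p^2s)$. By ({\bf i}),
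$$
\sum_{{\bf x}\in\frac1pL/L}f_s({\bf z}-{\bf x})\le p^n\,\Theta(p^2s)\qquad\text{for all }{\bf z}.
$$

\noindent
({\bf iii}) For every positive integer $k$ one has $\Theta(k^2s)\le 1+\Theta(s)/k$. To see this, split $L^*\setminus\{{\bf 0}\}$ into the positive multiples of primitive vectors and use the inequality $\sum_{m\ge1}e^{-ak^2m^2}\le\frac1k\sum_{m\ge1}e^{-am^2}$, $a>0$.

\vskip+0.3cm
The next lemma says that if $\Theta(4t)$ is large, then $f_t$ is concentrated on a small set. It rests on the classical addition formula for theta functions, which Regev and Stephens-Davidowitz \cite{RS} used to prove other inequalities for $f_s$.

\vskip+0.3cm
{\bf Lemma 1.} {\it For every $t>0$ the set $A=\{{\bf z}\in\mathbb{T}:\ f_t({\bf z})>1\}$ satisfies
$$
\mu(A)\le\Theta(4t)^{-1/2}\qquad\text{and}\qquad
\int_{\mathbb{T}\setminus A}f_t\,d\mu\le\Theta(4t)^{-1/2}.
$$}

Proof. By the parallelogram law,
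$$
g_{2t}({\bf z}+{\bf v})\,g_{2t}({\bf z}+{\bf v}+{\bf a})=g_{4t}({\bf a})\,g_t\left({\bf z}+{\bf v}+\frac{\bf a}{2}\right).
$$
Summation over ${\bf v},{\bf a}\in L$ gives
$$
\frac{f_{2t}({\bf z})^2}{\Theta(4t)}=\sum_{{\bf a}\in L}w_{\bf a}\,f_t\left({\bf z}+\frac{\bf a}{2}\right),
\qquad
w_{\bf a}=\frac{\covol L\cdot g_{4t}({\bf a})}{\Theta(4t)},\qquad \sum_{{\bf a}\in L}w_{\bf a}=1 .
$$
As the square root is concave,
$$
\frac{f_{2t}({\bf z})}{\sqrt{\Theta(4t)}}\ge\sum_{{\bf a}\in L}w_{\bf a}\sqrt{f_t\left({\bf z}+\frac{\bf a}{2}\right)} .
$$
We integrate over $\mathbb{T}$ and obtain $\int\sqrt{f_t}\,d\mu\le\Theta(4t)^{-1/2}$. It remains to note that $1\le\sqrt{f_t}$ on $A$ and $f_t\le\sqrt{f_t}$ outside $A$. $\Box$

\vskip+0.5cm
{\bf 3. Lattice points in a ball.}
\vskip+0.3cm

Bounding the indicator function of a ball by a Gaussian loses a factor of order $\sqrt n$. The following lemma avoids this loss. Constants in the symbol $\ll$ are absolute throughout the paper.

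\vskip+0.3cm
{\bf Lemma 2.} {\it Let $\Omega=\{{\bf x}\in\mathbb{R}^n:\ |{\bf x}|^2\le n\}$. There is an absolute constant $C_1$ such that for every lattice $M\subset\mathbb{R}^n$ and every ${\bf z}\in\mathbb{R}^n$
$$
\sum_{{\bf x}\in M\cap\Omega}g_1({\bf z}-{\bf x})\le C_1\,\frac{\vol\Omega}{\covol M}\,\Theta_M(1/4)\,g_2({\bf z}).
$$}

Proof. Consider the non-negative function
$$
\phi(r)=4\left(\frac{\sin^2r}{r^2}+\frac{\sin^2(r-\pi/2)}{(r-\pi/2)^2}\right).
$$
For $r\ge0$ we have $\phi(r)\ge 4/(r+2)^2\ge e^{-r}$. From the formula
$\frac{\sin^2r}{r^2}=\frac12\int_{-2}^2\left(1-\frac{|\theta|}{2}\right)e^{i\theta r}d\theta$
we see that
$$
\phi(r)=\int_{-2}^{2}\psi(\theta)e^{i\theta r}\,d\theta,\qquad|\psi(\theta)|\le4 .
$$
Put $r({\bf x})=(n-|{\bf x}|^2)/2$. For ${\bf x}\in\Omega$ we have $r({\bf x})\ge 0$, and so
$$
1=(2\pi e)^{n/2}e^{-r({\bf x})}g_1({\bf x})\le(2\pi e)^{n/2}\phi(r({\bf x}))\,g_1({\bf x}).
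$$
Also $g_1({\bf x})g_1({\bf z}-{\bf x})=g_2({\bf z})\,g_{1/2}({\bf x}-{\bf z}/2)$. Hence
\begin{equation}\label{sum}
\sum_{{\bf x}\in M\cap\Omega}g_1({\bf z}-{\bf x})
\le(2\pi e)^{n/2}g_2({\bf z})\sum_{{\bf x}\in M}\phi(r({\bf x}))\,g_{1/2}\left({\bf x}-\frac{\bf z}{2}\right)
\le4(2\pi e)^{n/2}g_2({\bf z})\int_{-2}^2|S(\theta)|\,d\theta,
\end{equation}
where
$$
S(\theta)=\sum_{{\bf x}\in M}e^{-i\theta|{\bf x}|^2/2}\,g_{1/2}\left({\bf x}-\frac{\bf z}{2}\right).
$$
In terms of ${\bf w}={\bf x}-{\bf z}/2$ the summand equals
$\pi^{-n/2}e^{-(1+i\theta/2)|{\bf w}|^2-i\theta({\bf z},{\bf w})/2}$,
up to a constant factor of modulus 1. So its Fourier transform at a point ${\bf y}$ has modulus
$$
\left(1+\frac{\theta^2}{4}\right)^{-n/4}
\exp\left(-\frac{\pi^2}{1+\theta^2/4}\left|{\bf y}+\frac{\theta{\bf z}}{4\pi}\right|^2\right).
$$
For $|\theta|\le2$, Poisson's formula and property ({\bf i}) for the lattice $M^*$ give
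$$
|S(\theta)|\le\frac{(1+\theta^2/4)^{-n/4}}{\covol M}\sum_{{\bf y}\in M^*}e^{-\pi^2|{\bf y}|^2/2}
=\frac{(1+\theta^2/4)^{-n/4}}{\covol M}\,\Theta_M(1/4).
$$
We substitute this in (\ref{sum}). Since $\int_{-2}^2(1+\theta^2/4)^{-n/4}d\theta\ll n^{-1/2}$, and since $(2\pi e)^{n/2}\ll\sqrt n\cdot\vol\Omega$ by Stirling's formula, the lemma follows. $\Box$

\vskip+0.5cm
{\bf 4. Proof of Theorem 2.}
\vskip+0.3cm

Let $G,G'$ denote independent standard Gaussian vectors in $\mathbb{R}^n$, independent of all other random objects. For a random vector $Y$ with density $\rho$, write $D(Y\|g_a)=\int\rho\log(\rho/g_a)$ for its relative entropy. We need three known inequalities. Their constants do not depend on the dimension.

The first one is the decay of entropy along the Ornstein--Uhlenbeck semigroup, which is equivalent to Gross's logarithmic Sobolev inequality (see \cite{BGL}, Ch. 5). For $a,b>0$ it reads
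\begin{equation}\label{ent}
D(Y+\sqrt b\,G\,\|\,g_{a+b})\le\frac{a}{a+b}\,D(Y\|g_a).
\end{equation}
The second one follows from Jensen's inequality applied to a Borel set $E$ and to its complement:
\begin{equation}\label{event}
\int_Eg_a\le e^{-\beta},\ \ \beta>0\qquad\Longrightarrow\qquad
\mathbb{P}(Y\in E)\le\frac{D(Y\|g_a)+\log2}{\beta}.
\end{equation}
The third one is the maximal inequality of Stein and Rota for symmetric Markov semigroups (\cite{Rota}; \cite{S}, Ch. IV). For the heat semigroup $T_bF({\bf w})=\mathbb{E}\,F({\bf w}+\sqrt b\,G)$ on $\mathbb{T}$ it reads
\begin{equation}\label{max}
\Big\|\sup_{b>0}|T_bF|\Big\|_{L^2(\mu)}\le2\,\|F\|_{L^2(\mu)} .
\end{equation}

We prove the theorem with
$$
K=30,\qquad k=\lceil e^K\rceil,\qquad p_0=8k,\qquad c_0=\frac{e^{-K}}{4C_1}.
$$
After scaling we may assume that $\Omega$ has radius $\sqrt n$. The lattices $L'\supset L$ of index $p$ correspond to the lines in $\frac1pL/L\cong\mathbb{F}_p^n$, so there are at least $p^{n-1}$ of them. Suppose that more than a quarter of them contain a point of $\Omega\setminus L$. Choose one such point in each, and let $\mathcal{X}\subset\frac1pL\cap\Omega$ be the set of chosen points. Then
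\begin{equation}\label{dist}
|\mathcal{X}|>\frac{p^{n-1}}{4},\quad\text{and the points}\ \ j{\bf x}\ \ ({\bf x}\in\mathcal{X},\ 1\le j\le p-1)\ \ \text{are distinct modulo }L.
\end{equation}
We show that many of these points, after a Gaussian perturbation, fall in a subset of $\mathbb{T}$ which is too small to hold them.

\vskip+0.3cm
{\it Step 1. A random point of $\mathcal{X}$.}
Let $X$ be uniformly distributed on $\mathcal{X}$. Put
$$
s_0=\frac{p^2}{4},\qquad H=\log\Theta(s_0).
$$
By Lemma 2 for $M=\frac1pL$ and property ({\bf ii}), the density of $X+G$ is at most
$$
\frac{4}{p^{n-1}}\cdot C_1\,\frac{p^n\,\vol\Omega}{\covol L}\,e^Hg_2\le e^{H-K}g_2 .
$$
This density has integral 1. Therefore
\begin{equation}\label{H}
H\ge K\qquad\text{and}\qquad D(X+G\,\|\,g_2)\le H .
\end{equation}

{\it Step 2. Choice of a scale.}
Let $s$ be the largest number $\ge s_0$ such that
$$
\log\Theta(s)\ge\max\left(K,\frac{Hs_0}{s}\right).
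$$
It exists, because $s_0$ satisfies this inequality and the left side is continuous and tends to 0. Put $\eta=\log\Theta(s)$ and $t=s/4$. Then
\begin{equation}\label{eta}
\eta\ge K,\qquad t\ge\frac{p^2}{16},\qquad \frac Ht\le\frac{16\eta}{p^2}.
\end{equation}
By the maximality of $s$ we have $\log\Theta(8s)\le\max(K,\eta/8)$. Since $p^2t/2\ge8k^2s$, property ({\bf iii}) gives
\begin{equation}\label{decay}
\Theta(p^2t/2)\le1+\frac{\Theta(8s)}{k}\le2e^{\eta/8}.
\end{equation}
Let $A$ be the set from Lemma 1 for this value of $t$, so that
\begin{equation}\label{A}
\mu(A)\le e^{-\eta/2},\qquad\int_{\mathbb{T}\setminus A}f_t\,d\mu\le e^{-\eta/2}.
\end{equation}
Let $\chi_A$ be its indicator function, and define
$$
A^*=\Big\{{\bf w}\in\mathbb{T}:\ \sup_{b>0}T_b\chi_A({\bf w})\ge\frac12\Big\}.
$$
From (\ref{max}) and (\ref{A}) we get
\begin{equation}\label{Astar}
\mu(A^*)\le16\,e^{-\eta/2}.
\end{equation}

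{\it Step 3. Multiples of $X$.}
Let $J=[p/32]$ and $1\le j\le J$. Note that $2j^2<t$. The vector
$$
Z_j=j(X+G)+\sqrt{t-2j^2}\,G'
$$
satisfies, by (\ref{ent}) with $a=2j^2$ and by (\ref{H}), (\ref{eta}),
$$
D(Z_j\|g_t)\le\frac{2j^2}{t}\,H\le\frac{32j^2}{p^2}\,\eta\le\frac{\eta}{32}.
$$
From now on we reduce vectors modulo $L$. By (\ref{event}) and (\ref{A}),
$$
\mathbb{P}(Z_j\notin A)\le\frac{\eta/32+\log2}{\eta/2}\le\frac14 .
$$
Now put
$$
W_j=jX+\sqrt{t/2}\,G .
$$
The vector $W_j+\sqrt{t/2-j^2}\,G'$ has the same distribution as $Z_j$. Given any value of $W_j$ outside $A^*$, this vector lies outside $A$ with probability greater than $1/2$. It follows that $\mathbb{P}(W_j\notin A^*)\le 2\,\mathbb{P}(Z_j\notin A)$, and so
\begin{equation}\label{half}
\mathbb{P}(W_j\in A^*)\ge\frac12,\qquad 1\le j\le J .
\end{equation}

{\it Step 4. Conclusion.}
By (\ref{dist}), ({\bf ii}) and (\ref{decay}), the average of the densities of $W_1,\dots,W_J$ on $\mathbb{T}$ is
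$$
\frac{1}{J|\mathcal{X}|}\sum_{j=1}^J\sum_{{\bf x}\in\mathcal{X}}f_{t/2}({\bf w}-j{\bf x})
\le\frac{p^n}{J|\mathcal{X}|}\,\Theta(p^2t/2)\le512\,e^{\eta/8},
$$
where we used $J\ge p/64$. Together with (\ref{Astar}) and (\ref{half}) this gives
$$
\frac12\le512\,e^{\eta/8}\cdot16\,e^{-\eta/2}\le8192\,e^{-3K/8}.
$$
For $K=30$ the right side is less than $0.11$. This contradiction proves Theorem 2. $\Box$

\vskip+0.5cm
{\bf 5. Minimal vectors and Abelian groups.}
\vskip+0.3cm

In the rest of the paper all lattices have minimal vectors of length 1, and these vectors span $\mathbb{R}^n$. This is so for every perfect lattice. For counting, we need a way to recover a lattice from its overlattice.

Let $L^\circ$ be the sublattice generated by $\Sigma(L)$. The group $L/L^\circ$ is finite. For a prime $p$ and ${\bf x}\in L$, let $p^{\nu_p({\bf x})}$ be the largest power of $p$ dividing the order of ${\bf x}$ in this group, and put $e_p(L)=\max_{{\bf x}\in L}\nu_p({\bf x})$. If $e_p(L)\ge1$, define
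$$
D_pL=\{{\bf x}\in L:\ \nu_p({\bf x})<e_p(L)\}.
$$
This is a proper sublattice of $L$ containing $L^\circ+pL$. So it has the same minimal vectors as $L$, and its index is a power of $p$. Operation $D_p$ changes only the $p$-primary component of $L/L^\circ$, so these operations commute for different primes. They also commute with isometries; in particular,
\begin{equation}\label{aut}
\Aut L\subset\Aut D_pL .
\end{equation}
We call a lattice $L'\supset L$ a {\it $p$-successor} of $L$ if
$$
[L':L]=p,\qquad\Sigma(L')=\Sigma(L),\qquad D_pL'=L .
$$

{\bf Lemma 3.} {\it If $p\ge p_0$ and $2^n\Delta(L)\le c_0/p$, then $L$ has at least $p^{n-1}/2$ different $p$-successors.}

\vskip+0.3cm
Proof. The overlattices of index $p$ are $L'=L+\mathbb{Z}\frac{\bf v}{p}$, where ${\bf v}$ runs over representatives of the lines in $L/pL$. For the unit ball $\Omega$ we have $\vol\Omega/\covol L=2^n\Delta(L)$. So by Theorem 2 at least three quarters of the overlattices satisfy $\Sigma(L')=\Sigma(L)$. If in addition $e_p(L')>e_p(L)$, then $L\subset D_pL'\ne L'$, and hence $D_pL'=L$.

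When $e_p(L)=0$, the additional condition always holds. Let $e_p(L)\ge1$. The proper subspace $D_pL/pL$ contains a proportion at most $1/p\le1/4$ of all lines. For ${\bf v}\notin D_pL$ we have $\nu_p({\bf v})=e_p(L)$, and so $\nu_p({\bf v}/p)=e_p(L)+1$. Thus at least half of the overlattices are $p$-successors. $\Box$

\vskip+0.3cm
An isometry between $p$-successors of $L_1$ and of $L_2$ maps $L_1$ onto $L_2$. Together with (\ref{aut}) this gives the following.

\vskip+0.3cm
\noindent
({\bf iv}) Non-isometric lattices have non-isometric $p$-successors. The isometry classes of $p$-successors of $L$ are the orbits of $\Aut L$ on them, and the orbit of $L'$ has $[\Aut L:\Aut L']$ elements.

\vskip+0.3cm
By Minkowski's theorem \cite{Min}, the order of a finite subgroup of ${\rm GL}_n(\mathbb{Z})$ divides the product $\prod_{\ell\le n+1}\ell^{\,m_\ell}$ over primes $\ell$, where $m_\ell=\sum_{i\ge0}\left[\frac{n}{\ell^i(\ell-1)}\right]\le\frac{n\ell}{(\ell-1)^2}$. Since $\sum_{\ell\le n+1}\frac{\ell\log\ell}{(\ell-1)^2}=\log n+O(1)$, there is an absolute constant $C_2$ such that
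\begin{equation}\label{mink}
|\Aut L|\le(C_2n)^n\qquad\text{for every lattice }L\subset\mathbb{R}^n .
\end{equation}

{\bf Lemma 4.} {\it Let $q_1,\dots,q_r$ be distinct primes dividing $[L:L^\circ]$. Then
$$
\prod_{i=1}^r[\Aut D_{q_i}L:\Aut L]\le(C_2n)^n .
$$}

Proof. Put $L_0=L$ and $L_i=D_{q_i}L_{i-1}$. By (\ref{aut}) and commutativity, $\Aut L_i$ contains both $\Aut L_{i-1}$ and $\Aut D_{q_i}L$. The sublattices $L_{i-1}$ and $D_{q_i}L$ have coprime indices in $L$, so their sum is $L$. Hence $\Aut L_{i-1}\cap\Aut D_{q_i}L=\Aut L$, and therefore
$$
[\Aut D_{q_i}L:\Aut L]\le[\Aut L_i:\Aut L_{i-1}].
$$
The product of the right sides is at most $|\Aut L_r|$, and (\ref{mink}) applies. $\Box$

\vskip+0.5cm
{\bf 6. Proof of Theorem 1.}
\vskip+0.3cm

Whether $L$ is perfect, eutactic or extremal depends on the set $\Sigma(L)$ alone. So all successors of lattices from $\mathcal{F}$ belong to $\mathcal{F}$.

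Put $P=c_0/(2u)$. If $P<p_0$, then all three inequalities are trivial for $C$ large enough. So let $P\ge p_0$, and let $\mathcal{P}$ be the set of primes in the interval $(P,2P]$. By Chebyshev's estimate,
\begin{equation}\label{cheb}
\vartheta:=\sum_{p\in\mathcal{P}}\log p\gg P .
\end{equation}
Lemma 3 applies to every $L\in\mathcal{F}(u)$ and every $p\in\mathcal{P}$.

\vskip+0.3cm
Fix $p\in\mathcal{P}$. By Lemma 3 and ({\bf iv}), the classes of $p$-successors of $L\in\mathcal{F}(u)$ have total mass at least $p^{n-1}/(2|\Aut L|)$, and for different classes $L$ these sets of classes are disjoint. Hence
$$
\mass\mathcal{F}(u)\le\frac{2}{p^{n-1}}\,\mass\mathcal{F}\le\left(\frac{4u}{c_0}\right)^{n-1}\mass\mathcal{F}.
$$
This is (\ref{c}). By (\ref{mink}) we have $|\mathcal{F}(u)|\le(C_2n)^n\,\mass\mathcal{F}(u)$, while $\mass\mathcal{F}\le|\mathcal{F}|$. So (\ref{b}) holds with some absolute constant $C_3$ in place of $C$.

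\vskip+0.3cm
It remains to prove (\ref{a}). If $C_3nu\le1/2$, then $(C_3nu)^{n-1}\le C_3nu\cdot2^{2-n}\le 2C_3u$, and (\ref{a}) follows from (\ref{b}). So we may assume that
\begin{equation}\label{ulow}
\frac{1}{n-1}\ll u .
\end{equation}
Let $\mathcal{S}$ be the set of all pairs $(L',p)$, where $p\in\mathcal{P}$ and $L'\in\mathcal{F}$ is the class of a $p$-successor of some lattice from $\mathcal{F}(u)$. We estimate in two ways the sum
$$
\sigma=\sum_{(L',p)\in\mathcal{S}}\log\big(2\,[\Aut D_pL':\Aut L']\big).
$$
First fix $L\in\mathcal{F}(u)$ and $p\in\mathcal{P}$, and let $h_1,\dots,h_r$ be the sizes of the orbits of $\Aut L$ on the $p$-successors of $L$. A product of numbers $\ge2$ is not less than their sum. So by ({\bf iv}) and Lemma 3 the corresponding terms of $\sigma$ add up to
$$
\log\prod_{i=1}^r(2h_i)\ge\log\sum_{i=1}^r2h_i\ge(n-1)\log p .
$$
Therefore $\sigma\ge(n-1)\,\vartheta\,|\mathcal{F}(u)|$.

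Next fix $L'\in\mathcal{F}$. By Lemma 4 its terms add up to at most
$$
|\mathcal{P}|\log2+n\log(C_2n)\le\vartheta+n\log(C_2n).
$$
We compare the two estimates and use (\ref{cheb}), (\ref{ulow}):
$$
\frac{|\mathcal{F}(u)|}{|\mathcal{F}|}\le\frac{1}{n-1}+\frac{2\log(C_2n)}{\vartheta}\ll u\log n .
$$
This completes the proof of Theorem 1. $\Box$

\vskip+0.3cm
{\bf Remark.} We used only that $\mathcal{F}$ is finite, that the minimal vectors of its lattices span $\mathbb{R}^n$, and that it is closed under taking successors. In particular, Theorem 1 holds separately for the perfect lattices with each prescribed configuration of minimal vectors. Hence it holds for perfect forms which are not eutactic, and for perfect forms with a given kissing number. It also remains true if every class is given an additional non-negative weight depending only on the configuration $\Sigma(L)$, such as the number of facets of its Vorono\"{\i} domain.

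\end{document}
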